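\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{re}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}^n_+}
\newcommand{\cRp}{\overline{\mathbb{R}^n_+}}
\newcommand{\tp}{^{\mathrm{T}}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[A short proof of a Liouville type theorem]{A short proof of the
Liouville type theorem for fully nonlinear elliptic equations in exterior
domains in half spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D.~Li and R.~Liu found the expansion at infinity of quadratically growing
solutions of fully nonlinear uniformly elliptic equations outside a half ball
in a half space, with quadratic boundary values. We give a short proof of their
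theorem, based on a barrier in one variable and on the Green function of the
Laplacian. The proof also improves the remainder from $O(|x|^{-n-\alpha})$,
$\alpha<1$, to the optimal $O(|x|^{-n-1})$.
\end{abstract}
\maketitle

\section{Introduction}

By the theorem of J\"orgens, Calabi and Pogorelov, quadratic polynomials are the
only convex entire solutions of the Monge-Amp\`ere equation
$$\det D^2u=1.$$
Caffarelli and Li \cite{C-LI} showed that a convex solution defined only outside
a bounded set still approaches a quadratic polynomial, up to a logarithmic term
when $n=2$. Further terms of the expansion were found by Liu and Bao
\cite{LIU-BAO}. Exterior domains in half spaces were treated by Jia, Li and Li
\cite{JIA-LI-LI}, under quadratic boundary and growth conditions.

For the general uniformly elliptic equation
\begin{equation}\label{eq:F}
 F(D^2u)=0
\end{equation}
outside a ball of $\R^n$, the corresponding results are due to Li, Li and Yuan
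\cite{LI-LI-Y} for $n\geq3$ and to Li and Liu \cite{LI-LIU1} for $n=2$. Lian and
Zhang \cite{LIAN-Z} and Li and Liang \cite{LI-LIANG} gave other approaches,
which ask less smoothness of $F$. For Liouville theorems in the whole half space
we refer to Lian \cite{LIAN}.

Recently, Li and Liu \cite[Theorem 1.1]{LI-LIU2} obtained the expansion of
solutions of \eqref{eq:F} in exterior domains in half spaces, and applied it to
Monge-Amp\`ere, $k$-Hessian and special Lagrangian equations. Our purpose is to
give a simpler proof of their theorem, in the following slightly sharper form.

\begin{thm}\label{thm:main}
Let $n\geq2$ and let $F\in C^{1,1}$ be uniformly elliptic. If $n\geq3$, suppose
also that $F$ is concave or convex. Let $p$ be a polynomial of degree at most
two, and suppose that $u\in C(\cRp\setminus\overline{B_1})$ satisfies
$$
\begin{cases}
 F(D^2u)=0 &\text{in } \Rp\setminus\overline{B_1}
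            \text{ in the viscosity sense},\\
 u=p       &\text{on } \partial\Rp\setminus\overline{B_1},
\end{cases}
$$
and $|u(x)|\leq M(1+|x|^2)$ for some $M>0$. Then there are unique
$A,H\in\mathcal S^n$, $b\in\R^n$ and $c,d\in\R$ such that, with
$Q=[F_{ij}(A)]^{-1}$,
\begin{equation}\label{eq:main}
 u(x)=\frac12x\tp Ax+b\cdot x+c+d\frac{x_n}{(x\tp Qx)^{\frac n2}}
 +\frac12\frac{x\tp Hx}{(x\tp Qx)^{\frac{n+2}2}}+E(x)
\end{equation}
and $E(x)=O(|x|^{-n-1})$. Moreover $F(A)=0$, and
$$\frac12x\tp Ax+b\cdot x+c=p(x),\qquad x\tp Hx=0,\qquad E(x)=0
\qquad\text{on }\partial\Rp\setminus\overline{B_1}.$$
When $F$ is smooth, $|D^kE(x)|=O(|x|^{-n-1-k})$ for every $k\in\mathbb N$.
\end{thm}

\begin{re}
The bounds in \cite{LI-LIU2} are $O(|x|^{-n-\alpha})$ and
$O(|x|^{-n-\alpha-k})$ for each $\alpha\in(0,1)$. The exponent $n+1$ cannot be
increased, as the harmonic function $u=\partial_1^2(x_n|x|^{-n})$ shows.
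\end{re}

As in \cite{LI-LIU2}, one recovers the Liouville theorem in the half space.

\begin{cor}\label{cor:Liouville}
If $u\in C(\cRp)$ satisfies the hypotheses of Theorem \ref{thm:main} with no
ball removed, then $u$ is a polynomial of degree at most two.
\end{cor}

The proof in \cite{LI-LIU2} finds the terms of \eqref{eq:main} one after
another. The matrix $A$ comes from differentiating the equation and proving two
Liouville theorems for linear equations with variable coefficients, which rest
on the boundary Harnack principle. The linear term and the first decay rate come
from two further theorems on such equations, taken from \cite{JIA-LI-LI}. The
last two terms come from the Kelvin transform.

We use none of these. Our first step finds the whole quadratic polynomial at
once. After $u$ is cut off near the origin, $F(D^2u)$ has compact support. In a
half space this error is absorbed by a multiple of the \emph{bounded} convex
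function $e^{-x_n}$. Consequently $u$ stays within a fixed distance of an exact
solution in $B_R^+$, however large $R$ is, and the Taylor polynomials of these
solutions subconverge to a quadratic polynomial $P$ with $u-P$ bounded. In
suitable coordinates $w=u-P$ then satisfies $\Delta w=O(|D^2w|^2)$, and a single
statement about the Laplacian gives both the decay of $w$ and its expansion.
From the nonlinear theory we need only the solvability of the Dirichlet problem
and the standard local estimates, which \cite{LI-LIU2} uses as well.

Several ingredients have precedents. Modifying the solution on a bounded set,
and improving a decay rate by iteration, both occur in \cite{C-LI}. Comparison
with solutions in large balls is the method of \cite{LIAN-Z}, where it is
credited to Hong and Yuan \cite{HONG-Y}, and of \cite{LI-LIANG}. It is also
applied to the linearized equation in \cite{LI-LIU2}. In
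\cite{LIAN-Z,LI-LIANG} it bounds $u-P$ from one side only, and an argument with
the Harnack inequality must follow; the barrier $e^{-x_n}$ removes that stage
here. The relation $\Delta w=O(|D^2w|^2)$ is used for the finer terms in
\cite{LI-LIU2}, and Section 2 is a form of the classical multipole expansion.

Section 2 contains the statement about the Laplacian. In Section 3 we recall the
local estimates, construct $P$, and prove Theorem \ref{thm:main} and Corollary
\ref{cor:Liouville}.

Our notation is as follows.
\begin{itemize}[leftmargin=10pt]
 \item $x=(x',x_n)$, $\bar x=(x',-x_n)$ and $\Rp=\{x_n>0\}$.
 \item $B_r^+(z)=B_r(z)\cap\Rp$, and the center is omitted when $z=0$.
 \item $\mathcal S^n$ is the space of symmetric $n\times n$ matrices, and
       $[F_{ij}(N)]\in\mathcal S^n$ is the gradient of $F$ at $N$.
 \item $F$ is uniformly elliptic if there are $0<\lambda\leq\Lambda$ with
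       $\lambda\tr S\leq F(N+S)-F(N)\leq\Lambda\tr S$ for all
       $N,S\in\mathcal S^n$, $S\geq0$.
 \item For functions on $\cRp$, the symbol $O(\cdot)$ refers to
       $|x|\to\infty$. The constant $C$ may change from line to line.
\end{itemize}

\section{Asymptotic expansion for Poisson equations in half spaces}

In this section we prove the only linear result that we need.

\begin{thm}\label{thm:linear}
Let $\gamma>0$ not be an integer. Suppose that $w\in C^2(\cRp)$ is bounded,
vanishes on $\partial\Rp$ and satisfies $\Delta w=O(|x|^{-\gamma-2})$. Then
\begin{equation}\label{eq:multipole}
 w(x)=\sum_{1\leq j<\gamma+2-n}\frac{h_j(x)}{|x|^{n-2+2j}}+O(|x|^{-\gamma}),
\end{equation}
where $h_j$ is a homogeneous polynomial of degree $j$, odd in $x_n$, and the sum
may be empty. In particular $w=O(|x|^{-\min\{\gamma,n-1\}})$.
\end{thm}

\begin{proof}
Let $\Gamma$ be the fundamental solution of $\Delta$, so that
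$D\Gamma(x)=c_nx/|x|^n$, and let $G(x,y)=\Gamma(x-y)-\Gamma(\bar x-y)$ be the
Green function of $\Rp$. For distinct $x,y\in\cRp$ and $t>0$,
\begin{equation}\label{eq:G}
 |G(x,y)|\leq Cx_n|x-y|^{1-n},\qquad G(tx,ty)=t^{2-n}G(x,y).
\end{equation}
The inequality follows from $|x-y|\leq|\bar x-y|\leq|x-y|+2x_n$. The identity
holds for $n=2$ too, since the two terms $\log t$ cancel.

We have $G(x,0)=0$, and the term of degree $j\geq1$ in the Taylor series of
$G(x,\cdot)$ at $0$ is
$$G_j(x,y)=\sum_{|\sigma|=j}\frac{(-y)^\sigma}{\sigma!}
 \big[(D^\sigma\Gamma)(x)-(D^\sigma\Gamma)(\bar x)\big].$$
Each bracket is a homogeneous polynomial of degree $j$, odd in $x_n$, divided by
$|x|^{n-2+2j}$. Let $m\geq0$ be the number of terms in the sum in
\eqref{eq:multipole}, and put $K=G-\sum_{j=1}^mG_j$. By Taylor's theorem and
\eqref{eq:G}, uniformly for unit vectors $\theta\in\cRp$,
$$
|K(\theta,y)|\leq
\begin{cases}
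 C|y|^{m+1}, & |y|\leq\frac12,\\[2pt]
 C|\theta-y|^{1-n}+C\sum_{j=1}^m|y|^j, & |y|>\frac12.
\end{cases}
$$
Since $\gamma$ is not an integer, $m+1>\gamma+2-n$, while $j<\gamma+2-n$ for
$1\leq j\leq m$. Hence $\int_{\Rp}|K(\theta,y)||y|^{-\gamma-2}\,dy\leq C$. As
$K$ has the same homogeneity as $G$, scaling gives
\begin{equation}\label{eq:K}
 \int_{\Rp}|K(x,y)|\,|y|^{-\gamma-2}\,dy\leq C|x|^{-\gamma}.
\end{equation}

Now let $f=\Delta w$, so that $|f(y)|\leq C(1+|y|)^{-\gamma-2}$, and set
$$v(x)=\int_{\Rp}G(x,y)f(y)\,dy.$$
For $1\leq j\leq m$ the function $|y|^jf(y)$ is integrable, so
$\int_{\Rp}G_j(x,y)f(y)\,dy$ has the form $h_j(x)/|x|^{n-2+2j}$. Thus $v$ has
the expansion \eqref{eq:multipole}, by \eqref{eq:K}. By \eqref{eq:G}, $v$ is
continuous in $\cRp$ and vanishes on $\partial\Rp$, and $\Delta v=f$ in $\Rp$ in
the sense of distributions. Therefore $w-v$ is a bounded harmonic function with
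zero boundary values. Odd reflection and the classical Liouville theorem give
$w=v$.
\end{proof}

\section{The Liouville type theorem for fully nonlinear equations}

We first recall three standard local facts.

\begin{lemma}\label{le:standard}
Let $F$ be uniformly elliptic with $F(0)=0$, and concave or convex if $n\geq3$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=28pt]
\item For any continuous data on $\partial B_R^+$, the Dirichlet problem for
\eqref{eq:F} in $B_R^+$ has a viscosity solution in $C(\overline{B_R^+})$.
\item Let $z\in\cRp$ and let $v\in C(\overline{B_r^+(z)})$ be a viscosity
solution of \eqref{eq:F} in $B_r^+(z)$ with $|v|\leq Lr^2$, vanishing on the
possibly empty set $B_r(z)\cap\partial\Rp$. Then
$v\in C^{2,\tau}(\overline{B_{r/2}^+(z)})$ and
$$\|D^2v\|_{L^\infty(B_{r/2}^+(z))}
 +r^\tau[D^2v]_{C^\tau(B_{r/2}^+(z))}\leq CL,$$
where $\tau\in(0,1)$ and $C$ depend only on $n,\lambda,\Lambda$.
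\item If $F$ is also smooth, then $v$ in \textup{(ii)} is smooth in
$\overline{B_{r/2}^+(z)}$, and $|D^lv|\leq C_lr^{2-l}$ there for all $l\geq0$,
where $C_l$ depends only on $n,l,F,L$.
\end{enumerate}
\end{lemma}

For (i) see \cite{CKLS}. Part (ii) is the Evans-Krylov estimate, or Nirenberg's
estimate when $n=2$, up to a flat boundary. See \cite[Theorem 6.6]{C-C} and
\cite[Chapter 4]{FR-RO} for the interior estimates, \cite[Theorem 1.2]{S-S} for
Krylov's boundary estimate for viscosity solutions, and \cite[Section 2]{M-S}
for the way they are combined. Part (iii) is the usual consequence of (ii) and
Schauder theory \cite[Chapters 6 and 17]{G-T}.

Next we normalize the function $u$ of Theorem \ref{thm:main}. By uniform
ellipticity there is $t\in\R$ such that $p_0=p+tx_n^2$ solves \eqref{eq:F}.
Replacing $u$ by $u-p_0$ and $F$ by $F(\,\cdot+D^2p_0)$, and enlarging $M$, we
may assume that $p=0$ and $F(0)=0$. Then
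$u\in C^2(\cRp\setminus\overline{B_1})$ by Lemma \ref{le:standard}(ii). We
multiply $u$ by a smooth cutoff equal to $0$ in $B_2$ and to $1$ outside $B_3$,
which changes nothing near infinity. So from now on
\begin{equation}\label{eq:normal}
\begin{gathered}
 u\in C^2(\cRp),\qquad |u(x)|\leq M(1+|x|^2),\\
 u=0\ \text{ on }\partial\Rp,\qquad F(D^2u)=0\ \text{ in }\cRp\setminus B_3.
\end{gathered}
\end{equation}

The following theorem determines the polynomial part of \eqref{eq:main}.

\begin{thm}\label{thm:polynomial}
Let $F$ be as in Lemma \ref{le:standard} and let $u$ satisfy \eqref{eq:normal}.
Then there is a polynomial $P$ of degree at most two such that $F(D^2P)=0$,
$P=0$ on $\partial\Rp$, and $u-P$ is bounded in $\Rp$.
\end{thm}

\begin{proof}
Since $F(D^2u)$ is continuous with compact support in $\cRp$, there is
$\kappa>0$ with $|F(D^2u)|<\lambda\kappa e^{-x_n}$ in $\cRp$. By ellipticity,
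\begin{equation}\label{eq:barrier}
 F\big(D^2(u-\kappa e^{-x_n})\big)<0<F\big(D^2(u+\kappa e^{-x_n})\big).
\end{equation}
For $R\geq2$, let $u_R$ solve \eqref{eq:F} in $B_R^+$ with $u_R=u$ on
$\partial B_R^+$. By \eqref{eq:barrier} and the definition of a viscosity
solution, $u_R-u+\kappa e^{-x_n}$ has no interior maximum and
$u_R-u-\kappa e^{-x_n}$ has no interior minimum. Both functions lie in
$[-\kappa,\kappa]$ on $\partial B_R^+$, so
$$|u_R-u|\leq\kappa\quad\text{in }B_R^+.$$

In particular $|u_R|\leq(2M+\kappa)R^2$, and Lemma \ref{le:standard}(ii) applies
to $u_R$ in $B_R^+$. Let $P_R$ be the second order Taylor polynomial of $u_R$ at
$0$. Then $F(D^2P_R)=0$, $P_R=0$ on $\partial\Rp$, and
\begin{equation}\label{eq:PR}
 |u(x)-P_R(x)|\leq\kappa+CR^{-\tau}|x|^{2+\tau}\quad\text{in }B_{R/2}^+,
\end{equation}
with $C$ independent of $R$. Thus the polynomials $P_R$ are uniformly bounded on
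$B_1^+$, and their coefficients converge along some sequence $R\to\infty$. The
limit $P$ satisfies $F(D^2P)=0$ and vanishes on $\partial\Rp$, and
\eqref{eq:PR} gives $|u-P|\leq\kappa$ in $\Rp$.
\end{proof}

It remains to apply Theorem \ref{thm:linear} to $u-P$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $P=\frac12x\tp Ax+b\cdot x+c$ be given by Theorem \ref{thm:polynomial}.
Write $Q=[F_{ij}(A)]^{-1}=U\tp U$, with $U$ upper triangular with positive
diagonal. The change of variables $y=Ux$ preserves $\Rp$, since
$y_n=U_{nn}x_n$, and $|y|^2=x\tp Qx$. Put
$$w(y)=u(x)-P(x),\qquad \tilde F(N)=F(A+U\tp NU).$$
Then $w\in C^2(\cRp)$ is bounded, vanishes on $\partial\Rp$, and solves
$\tilde F(D^2w)=0$ for large $|y|$. The operator $\tilde F$ satisfies the
hypotheses of Lemma \ref{le:standard}. It is $C^{1,1}$, and its gradient at $0$
is $UQ^{-1}U\tp=I$, so
\begin{equation}\label{eq:Taylor}
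 |\tilde F(N)-\tr N|\leq C|N|^2\quad\text{for }|N|\leq1.
\end{equation}

\textit{Step 1. Decay at infinity.}

Suppose that $w=O(|y|^{-\beta})$ for some $\beta\geq0$. Lemma
\ref{le:standard}(ii) in $B_{|y|/2}^+(y)$ gives $D^2w=O(|y|^{-\beta-2})$, and
then \eqref{eq:Taylor} gives
\begin{equation}\label{eq:Laplacian}
 \Delta w=O(|y|^{-2\beta-4}).
\end{equation}
If $\beta\in\{0,\dots,n-2\}$, Theorem \ref{thm:linear} with
$\gamma=\beta+\frac32$ yields $w=O(|y|^{-\beta-1})$. Starting from $\beta=0$, we
therefore reach $\beta=n-1$.

\textit{Step 2. The expansion and its uniqueness.}

With $\beta=n-1$, \eqref{eq:Laplacian} reads $\Delta w=O(|y|^{-2n-2})$. Since
$n+\frac32<2n$, Theorem \ref{thm:linear} applies with $\gamma=n+\frac32$:
\begin{equation}\label{eq:w}
 w(y)=\frac{h_1(y)}{|y|^n}+\frac{h_2(y)}{|y|^{n+2}}+\frac{h_3(y)}{|y|^{n+4}}
 +\rho(y),\qquad \rho(y)=O\big(|y|^{-n-\frac32}\big).
\end{equation}
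As $h_1$ and $h_2$ are odd in $y_n$, we have $h_1(Ux)=dx_n$ and
$h_2(Ux)=\frac12x\tp Hx$ for some $d\in\R$ and $H\in\mathcal S^n$, with
$x\tp Hx=0$ on $\partial\Rp$. This is \eqref{eq:main}, where for large $|x|$
\begin{equation}\label{eq:E}
 E(x)=\frac{h_3(y)}{|y|^{n+4}}+\rho(y)=O(|x|^{-n-1}).
\end{equation}
On $\partial\Rp\setminus\overline{B_1}$ we have $E=0$, because $u$, $P$ and the
two fractions in \eqref{eq:main} vanish there.

The coefficients are unique even among expansions with $E=o(|x|^{-n})$. Indeed,
a polynomial tending to $0$ at infinity in $\Rp$ is zero, so $A,b,c$, and hence
$Q$, are determined. The next two terms are homogeneous of degrees $1-n$ and
$-n$, so they are determined in turn.

\textit{Step 3. Derivatives of the remainder.}

Let $F$ be smooth and $k\geq1$. The first term in \eqref{eq:E} is smooth away
from $0$ and homogeneous of degree $-n-1$, so only $\rho$ has to be estimated.
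For large $R$, consider $\rho_R(y)=R^{-2}\rho(Ry)$ on the Lipschitz domain
$\Omega=B_2^+\setminus\overline{B_1}$. By \eqref{eq:w}, and by Lemma
\ref{le:standard}(iii) applied to $w$,
$$\|\rho_R\|_{C^0(\overline\Omega)}\leq CR^{-n-\frac72},\qquad
 \|\rho_R\|_{C^l(\overline\Omega)}\leq C_l\quad\text{for every }l,$$
with constants independent of $R$. The Gagliardo-Nirenberg interpolation
inequality \cite{NI}, with $l=(2n+7)k$, gives
$$\|\rho_R\|_{C^k(\overline\Omega)}
 \leq C\|\rho_R\|_{C^0(\overline\Omega)}^{1-k/l}
       \|\rho_R\|_{C^l(\overline\Omega)}^{k/l}
 \leq CR^{-n-3}.$$
Scaling back, $|D^k\rho(y)|=O(|y|^{-n-1-k})$, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Liouville}]
Let $P$ be the polynomial part of \eqref{eq:main}. It solves \eqref{eq:F}, and
$u-P$ vanishes on $\partial\Rp$ and tends to $0$ at infinity. Comparing $u$ with
$P\pm\varepsilon$ in large half balls gives $|u-P|\leq\varepsilon$ for every
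$\varepsilon>0$.
\end{proof}

\begin{re}
The proof also covers the variant noted in \cite{LI-LIU2}, in which only the set
$\{F\geq0\}$ or the set $\{F\leq0\}$ is assumed convex. Concavity or convexity
of $F$ enters only through Lemma \ref{le:standard}\textup{(ii)}. That estimate
can be applied instead to the operator $F^*$ defined by $F(N-F^*(N)I)=0$, which
is uniformly elliptic, is concave or convex, and has the same sign as $F$.
\end{re}

\end{document}
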